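\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\soft}{\textsc{Soft}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Auctions with Interdependent Values:\\ Small Influence Restores Efficiency Without Single Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of one item to bidders whose values depend on each other's private signals. When values are submodular over signals (SOS) and no single-crossing condition is assumed, the best published truthful auction obtains a third of the optimal welfare, and no truthful auction obtains more than a half. In the examples behind the latter bound, one rival's signal accounts for almost all of a bidder's value. We show that the loss disappears when there is no such signal. Call a bidder influential if her signal contributes more than a $\delta$ fraction of the optimal welfare to the value of some rival. We give a prior-free auction, ex post truthful in expectation, that obtains a $1-O(\delta\log\frac1\delta)$ fraction of the optimal welfare at every profile with no influential bidder, for all SOS valuations and any number of bidders. The loss is optimal up to the logarithmic factor. With one influential bidder the same construction obtains $\frac12-O(\delta\log\frac1\delta)$, and the constant $\frac12$ is optimal. Submodularity is essential: for every $\delta>0$, even with no influential bidder, subadditive valuations admit no guarantee above a half, and general monotone valuations admit no constant guarantee.
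\end{abstract}

\section{Introduction}
In the interdependent values model~\cite{MW82}, each bidder holds a private signal, and her value for the item is a known function of everyone's signals. A standard example is the sale of drilling rights, where each firm's survey says something about what the tract is worth to the other firms. The efficient allocation can be implemented under a single-crossing condition, which requires that a signal move its owner's value at least as much as any rival's~\cite{DM00,RT16}. Without this condition, reporting good news can cost a bidder the item, and efficiency conflicts with truthfulness.

Eden et al.~\cite{EFFGK19} showed that a constant fraction of the optimal welfare can still be obtained if the valuations are submodular over signals (SOS). They achieved $\frac14$ and proved that $\frac12$ cannot be beaten. The guarantee was raised to about $\frac{1}{3.315}$ in~\cite{LSZ22}, and recently to $\frac13$ by Feldman~\cite{Fel26}, who also showed that $\frac13$ is optimal for lotteries over deterministic truthful auctions.

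Both lower bounds use profiles in which the highest value is created almost entirely by the signal of one rival. In many markets information is dispersed: the other bidders together may know almost everything about a bidder's value, while none of them knows much alone. The auctions of~\cite{EFFGK19,Fel26} do not become efficient in such markets, since they never give the item to any one bidder with probability above $\frac12$. This leads to the question: \emph{If no single signal matters much to a rival, can an exactly truthful auction be nearly efficient without single crossing, however many bidders there are?}

\subsection{Results}
We answer the question positively for SOS valuations, and negatively for subadditive and for general monotone valuations.

Call a bidder $\delta$-influential at a signal profile if lowering her signal to its minimum reduces some rival's value by more than $\delta$ times the optimal welfare. Her effect on her own value is unrestricted. For $q\in\{0,1\}$ we construct ({\bf Theorem~\ref{thm:main}}) an auction that is feasible and ex post truthful in expectation at all profiles, and that obtains a fraction
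\[
\frac{1-O(\delta\log(1/\delta))}{q+1}
\]
of the optimal welfare at every profile with at most $q$ influential bidders. The hidden constant does not depend on the number of bidders or on the number of signal levels. A two-bidder example ({\bf Theorem~\ref{thm:example}}) shows that one cannot guarantee more than $1-\frac\delta2$ for $q=0$, or more than $\frac12$ for $q=1$. So as $\delta\to0$ the best guarantees tend to exactly $1$ and $\frac12$.

One might expect small influence to suffice without any assumption on how signals interact. We show that it does not ({\bf Theorem~\ref{thm:impossible}}). For every $\delta>0$, on profiles with no influential bidder, no truthful auction guarantees a constant fraction of the optimal welfare for all monotone valuations, or more than a half for all subadditive valuations.

Two questions are not settled here. We do not determine the worst-case guarantee for SOS valuations under truthfulness in expectation: at profiles with two or more influential bidders we do not improve on $\frac13$. We also do not know whether the factor $\log(1/\delta)$ is needed. Our auction takes $\delta$ and $q$ as parameters, and we have not optimized its constants.

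\subsection{Related Work}
The closest works are~\cite{EFFGK19,LSZ22,Fel26}, discussed above, and~\cite{AT21}, which obtains the optimal guarantee of $\frac12$ for SOS valuations with binary signals. The papers~\cite{EFFG18,Fel26} also study $c$-single crossing, which bounds a signal's effect on a rival by $c$ times its effect on its owner. Our condition makes no such comparison, and it allows a signal to have no effect at all on its owner.

Informational smallness was studied by McLean and Postlewaite~\cite{MP04}, who obtain efficient auctions in a Bayesian model by exploiting correlation among the signals. We use no prior, and our incentive constraints hold ex post. In the related problem of impartial selection, Bousquet, Norin and Vetta~\cite{BNV14} obtain a near-optimal mechanism when the top candidate has many votes. Scores there are sums of unit votes, so they can be estimated from a small sample of voters. A submodular value cannot in general be estimated by rescaling its value on a sample.

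We use several known ideas. The starting point of our auction is the exponential mechanism~\cite{MT07}. Making a rule monotone by carrying a bidder's allocation up to her higher signals appears in~\cite{EFFG18,AT21}. The bound on total influence in Lemma~\ref{lem:sos} is used in~\cite{LSZ22,EFGMM23}, and randomized discretization of values is used in~\cite{EFGMM23}. For SOS valuations with $c$-single crossing, Feldman~\cite{Fel26} gives each bidder a bonus for her signal's contribution to her own value, and uses SOS to show that the rivals' bonuses do not grow when she raises her signal. Our transfers of probability use SOS in the same way, but they are pairwise and reward contributions to the rivals' values.

\section{Preliminaries}

\subsection{Interdependent values and SOS}
There is one item and a set $N=\{1,\dots,n\}$ of bidders, with $n\ge2$. Bidder $j$ has a private signal $s_j$ in a finite totally ordered set with least element $0$. Her value is $v_j(s)\ge0$, where $s=(s_1,\dots,s_n)$ and $v_j$ is a public function that is nondecreasing in each coordinate. The optimal welfare is $\opt(s)=\max_j v_j(s)$. We write $s^{-j}$ for $s$ with $s_j$ replaced by $0$. We write $t\preceq_j s$ if $t_j\le s_j$ and $t$ agrees with $s$ in all other coordinates.

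A valuation $v$ is \emph{SOS} if for every $j$ and all $a\le b$, the increment $v(b,s_{-j})-v(a,s_{-j})$ is nonincreasing in $s_{-j}$. It is \emph{subadditive} if $v(s)\le v(s_A,0_{N\setminus A})+v(0_A,s_{N\setminus A})$ for all $s$ and $A\subseteq N$.

\begin{definition}
The \emph{influence} of $j$ on $k$ at $s$ is $\Delta_{jk}(s)=v_k(s)-v_k(s^{-j})$. Bidder $j$ is \emph{$\delta$-influential} at $s$ if $\Delta_{jk}(s)>\delta\cdot\opt(s)$ for some $k\neq j$. The set of these bidders is denoted $I(s)$.
\end{definition}

\begin{lemma}
\label{lem:sos}
For SOS valuations, (a) $\Delta_{jk}(s)$ is nonincreasing in $s_l$ for every $l\ne j$, and (b) $\sum_{j\in N}\Delta_{jk}(s)\le v_k(s)$.
\end{lemma}
\begin{proof}
Part (a) is immediate from the definition. For (b), move from the zero profile to $s$ one coordinate at a time. By (a), the step for coordinate $j$ increases $v_k$ by at least $\Delta_{jk}(s)$.
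\end{proof}

\noindent{\bf Truthfulness. } An auction specifies winning probabilities $y_j(s)\ge 0$ with $\sum_j y_j(s)\le1$, together with payments. Its welfare at $s$ is $\sum_j y_j(s)v_j(s)$. We call it \emph{truthful} if, at every profile, each bidder maximizes her expected quasi-linear utility by reporting her signal when the others report theirs. The expectation is only over the auction's randomness. The allocation rule is \emph{monotone} if $y_j(t)\le y_j(s)$ whenever $t\preceq_j s$. The following is standard~\cite{RT16}.

\begin{lemma}
\label{lem:truthful}
Every monotone allocation rule has payments that make it truthful and individually rational. If each $v_j$ is strictly increasing in $s_j$, then every truthful auction is monotone.
\end{lemma}
\begin{proof}
Fix $s_{-j}$. Let $\mu(a)\ge0$ be the increase in $y_j$ from the signal preceding $a$ to the signal $a$, with $\mu(0)=y_j(0,s_{-j})$. Charge $\sum_{a\le b}\mu(a)v_j(a,s_{-j})$ in expectation for the report $b$. The utility of this report is $\sum_{a\le b}\mu(a)\,(v_j(s)-v_j(a,s_{-j}))$. It is largest at $b=s_j$, where it is nonnegative. Conversely, adding the two incentive constraints for $t\preceq_j s$ gives $(v_j(s)-v_j(t))(y_j(s)-y_j(t))\ge0$.
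\end{proof}

\subsection{The rule $\soft(u,D)$}
Our basic tool divides a unit of probability among a finite set $A$ of contestants.

\begin{definition}
\label{def:soft}
Fix $d>0$ and let $\beta=\frac1{6d}$. An \emph{input} consists of scores $u_k\in\mathbb R$ for $k\in A$ and numbers $D_{jk}\in[0,d]$ for distinct $j,k\in A$. Let
\[
p_j=\frac{e^{\beta u_j}}{\sum_{k\in A}e^{\beta u_k}},\qquad G_j=\sum_{k\ne j}p_k\,(D_{jk}-D_{kj}).
\]
The rule $\soft(u,D)$ gives $j$ the share $X_j=p_j\,(1+2\beta G_j)$.
\end{definition}

In words, we start from the probabilities $p$, and each $k$ transfers $2\beta p_jp_kD_{jk}$ to each $j$. In our application $u_k$ is the value of $k$ and $D_{jk}$ is the influence of $j$ on $k$.

\section{Near-optimal welfare with at most one influential bidder}
All valuations in this section are SOS.

\subsection{Techniques and Intuition}
The probabilities $p$ favor high values, but they are not monotone. If $j$ raises her signal and this lifts $v_k$ by a small amount $g$, she loses about $\beta p_jp_k\,g$ to $k$. The transfer returns twice that amount. The spare half covers the second-order effects of the change in $p$, which are small because $\beta d$ is small. By SOS, the influences for which $j$ has to pay only shrink. Since the transfers cancel in pairs, monotonicity is restored without withholding any probability.

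This gives a loss of order $d\log n$. The dependence on $n$ arises because a large crowd of mediocre bidders can outweigh one good bidder. We therefore replace the crowd by a single virtual contestant, which leaves only $\mathrm{poly}(1/\delta)$ contestants, and we spread its share thinly over the crowd. A member of the crowd can affect that share. However, her portion of it is tiny and the total influence of all bidders is bounded, so these effects add up to very little.

The resulting rule is not exactly monotone. We give each bidder the largest probability that she would receive at any lower signal, and show that these probabilities sum to only slightly more than one over the bidders who are not influential. An influential bidder adds at most one more unit.

\subsection{Properties of $\soft$}

\begin{lemma}
\label{lem:soft}
The rule $\soft$ has the following properties.
\begin{enumerate}
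\item[(a)] $\sum_jX_j=1$, and $\frac23p_j\le X_j\le\frac43p_j$ for all $j$.
\item[(b)] $\sum_jX_ju_j\ge\max_ju_j-8d\ln|A|$.
\item[(c)] Fix $j$, and let $(u,D)$ and $(u',D')$ be inputs with $u'\ge u$ such that, for all $k\ne j$,
\[
D'_{jk}-D_{jk}=u'_k-u_k\qquad\text{and}\qquad D'_{kj}\le D_{kj}.
\]
Then $X_j(u',D')\ge X_j(u,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By antisymmetry $\sum_jp_jG_j=0$. Also $2\beta|G_j|\le2\beta d=\frac13$.

(b) Let $u^*=\max_ju_j$. Since $\beta(u^*-u_j)\le\ln(1/p_j)$, the bound on entropy gives $\sum_jp_j(u^*-u_j)\le6d\ln|A|$. Now apply (a).

(c) Move along the line segment from $(u,D)$ to $(u',D')$, all of whose points are inputs, and denote derivatives by dots. Let
\[
g_k=u'_k-u_k\ge0,\qquad \bar g=\sum_kp_kg_k,\qquad E=\sum_{k\ne j}p_kg_k,\qquad F=(1-p_j)g_j.
\]
We have $\dot p_k=\beta p_k(g_k-\bar g)$ and $\bar g=E+p_jg_j$. Therefore
\[
\dot p_j=\beta p_j(F-E),\qquad \sum_{k\ne j}|\dot p_k|\le\beta\big(E+(1-p_j)\bar g\big)\le\beta(2E+F).
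\]
Since $\dot D_{jk}=g_k$, $\dot D_{kj}\le0$ and $|D_{jk}-D_{kj}|\le d$, it follows that $\dot G_j\ge E-\beta d(2E+F)$. Thus
\begin{align*}
\dot X_j&=\dot p_j(1+2\beta G_j)+2\beta p_j\dot G_j\\
&\ge\beta p_j\big[(F-E)-2\beta d(F+E)+2E-2\beta d(2E+F)\big]\\
&=\beta p_j\big[(1-4\beta d)F+(1-6\beta d)E\big]\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

This already gives a simple auction when a uniform bound on influence is known.

\begin{corollary}
\label{cor:logn}
If $\Delta_{jk}(s)\le d$ for all $s$ and all $j\ne k$, then there is a truthful auction that always sells the item and has welfare at least $\opt(s)-8d\ln n$ at every profile.
\end{corollary}
\begin{proof}
Use $\soft(v(s),\Delta(s))$ with $A=N$. If $t\preceq_js$ then $t^{-j}=s^{-j}$, so $\Delta_{jk}(s)-\Delta_{jk}(t)=v_k(s)-v_k(t)$. For $k\ne j$, Lemma~\ref{lem:sos}(a) gives $\Delta_{kj}(s)\le\Delta_{kj}(t)$. So the rule is monotone by Lemma~\ref{lem:soft}(c), and the welfare bound is Lemma~\ref{lem:soft}(b).
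\end{proof}

\subsection{Removing the dependence on the number of bidders}
\label{sec:unit}
In this subsection $\delta\le\frac1{100}$, and we consider only profiles with $\opt(s)\le1$. Set
\[
\ell=\ln\tfrac1\delta,\qquad d=2\delta,\qquad \beta=\tfrac1{12\delta},\qquad R=\delta^{-2},\qquad H=48\delta\ell,
\]
so that $e^{-\beta H}=\delta^4$. Call $j$ \emph{quiet} at $s$ if $\Delta_{jk}(s)\le\delta$ for all $k\in N\setminus\{j\}$.\medskip

\noindent{\bf The crowd. } Define the \emph{crowd level}
\begin{equation}
\label{eq:sigma}
\sigma(s)=\max\Big\{0,\ \max_{\emptyset\ne B\subseteq N}\frac{\sum_{k\in B}v_k(s)-R}{|B|}\Big\}.
\end{equation}
It is nondecreasing in $s$, and it is the least $\sigma\ge0$ with $\sum_{k\in N}(v_k(s)-\sigma)^+\le R$. Let
\[
c_k(s)=\frac{(v_k(s)-\sigma(s))^+}{R},\qquad C(s)=\{k\in N: v_k(s)>\sigma(s)+\delta\}.
\]
Then $c_k(s)\le\delta^2$ and $|C(s)|\le\delta^{-3}$. Also $\sum_kc_k(s)\le1$, with equality if $\sigma(s)>0$.

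We add a virtual contestant $0$ with $v_0(s)=\sigma(s)+H$. Its influence on the others is $\Delta_{0k}=0$, and the influence of $j$ on it is $\Delta_{j0}(s)=\sigma(s)-\sigma(s^{-j})$.

\begin{lemma}
\label{lem:crowd}
We have $\sum_{j\in N}\Delta_{j0}(s)\le1$. If $j$ is quiet at $s$, then $\Delta_{j0}(s)\le2\delta$. Moreover, $\sigma(s)$ is at most the second highest of $v_1(s),\dots,v_n(s)$.
\end{lemma}
\begin{proof}
All three claims are trivial if $\sigma(s)=0$. Otherwise let $B$ attain the maximum in~\eqref{eq:sigma}. Values are at most $1$, so $|B|\ge R$. Using the same set at $s^{-j}$ gives
\[
\Delta_{j0}(s)\le\frac1{|B|}\sum_{k\in B}\Delta_{jk}(s).
\]
The first claim now follows from Lemma~\ref{lem:sos}(b). For quiet $j$ the right side is at most $\delta+1/R\le2\delta$. The last claim holds because subtracting $R\ge1$ cancels the largest value in $B$.
\end{proof}

\noindent{\bf The unit-scale rule. } For $A\subseteq N$, let $X^A(s)$ be the output of $\soft$ on the contestants $A\cup\{0\}$, with scores $v_k(s)$ and with $D_{jk}(s)=\min\{\Delta_{jk}(s),d\}$. Write $X(s)=X^{C(s)}(s)$, and put $X_j(s)=0$ for $j\in N\setminus C(s)$. For $j\in N$ define
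\begin{equation}
\label{eq:x}
x_j(s)=\underbrace{X_j(s)\cdot\one[\,v_j(s)>\sigma(s)+3\delta\,]}_{a_j(s)}\ +\ \underbrace{X_0(s)\,c_j(s)}_{b_j(s)}.
\end{equation}
These numbers are nonnegative and sum to at most $1$.

\begin{lemma}
\label{lem:welfare}
We have $\sum_{j\in N}x_j(s)v_j(s)\ge\opt(s)-113\,\delta\ell$. If the value of bidder $i$ exceeds that of every other bidder by at least $2H$, then $x_i(s)\ge1-2\delta$.
\end{lemma}
\begin{proof}
The largest score in $C(s)\cup\{0\}$ is at least $\opt(s)$, because a bidder outside $C(s)$ has value at most $v_0(s)$. There are at most $\delta^{-4}$ contestants, so Lemma~\ref{lem:soft}(b) gives
\[
\sum_{k\in C(s)\cup\{0\}}X_k(s)v_k(s)\ge\opt(s)-64\delta\ell.
\]
Since $\sum_kc_k(s)v_k(s)\ge\sigma(s)$, passing the virtual share to the crowd loses at most $H=48\delta\ell$. A member of $C(s)$ dropped by the indicator in~\eqref{eq:x} has share at most $\frac43e^{\beta(3\delta-H)}\le2\delta^4$. These members together account for a loss of at most $2\delta\le\delta\ell$. This proves the first claim.

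For the second, Lemma~\ref{lem:crowd} gives $v_i(s)\ge\sigma(s)+2H$. So $i$ is not dropped, and her score exceeds every other score, including $v_0(s)$, by at least $H$. The other contestants, at most $\delta^{-3}$ in number, each have share at most $\frac43\delta^4$.
\end{proof}

The set $C(s)$ changes with the signals. The head start $H$ of the virtual contestant makes these changes harmless.

\begin{lemma}
\label{lem:extra}
Let $C(s)\subseteq A\subseteq N$ with $|A|\le2\delta^{-3}$. In the computation of $X^A(s)$, the probabilities $p_k$ of the members of $A\setminus C(s)$ sum to some $\eta\le3\delta$. For every $j\in C(s)\cup\{0\}$,
\[
X^A_j(s)\le X_j(s)\le(1+7\delta)\,X^A_j(s).
\]
\end{lemma}
\begin{proof}
Each added contestant has $p_k\le e^{\beta(\delta-H)}\le1.1\,\delta^4$, which bounds $\eta$. Adding these contestants multiplies $p_j$ by $1-\eta$ and changes $G_j$ by at most $2d\eta$. The factor $1+2\beta G_j$, which is at least $\frac23$, therefore changes by at most $\frac23\eta$. Hence $(1-\eta)^2\le X^A_j(s)/X_j(s)\le(1-\eta)(1+\eta)$. Finally, $(1-3\delta)^{-2}\le1+7\delta$ for $\delta\le\frac1{100}$.
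\end{proof}

The next lemma is the main step. It bounds what the quiet bidders could collect if each were evaluated at a lower signal of her own choosing.

\begin{lemma}
\label{lem:load}
Let $J$ be a set of bidders who are quiet at $s$, and let $t^j\preceq_js$ for each $j\in J$. Then
\[
\sum_{j\in J}x_j(t^j)\le1+10\delta.
\]
\end{lemma}
\begin{proof}
Fix $j\in J$. Write $t=t^j$ and $A=C(s)\cup C(t)$. Lemma~\ref{lem:extra} applies to $A$ at both $s$ and $t$.\medskip

\noindent{\bf The direct share. } Suppose $a_j(t)>0$. By Lemma~\ref{lem:crowd} we have $\sigma(s)-\sigma(t)\le\Delta_{j0}(s)\le2\delta$, so
\[
v_j(s)\ge v_j(t)>\sigma(t)+3\delta\ge\sigma(s)+\delta.
\]
Thus $j$ belongs to both $C(t)$ and $C(s)$. For every contestant $k\ne j$, including $0$, we have $\Delta_{jk}(t)\le\Delta_{jk}(s)\le d$. So these influences are not truncated, and $D_{jk}(s)-D_{jk}(t)=v_k(s)-v_k(t)$. Also $D_{kj}(s)\le D_{kj}(t)$, by Lemma~\ref{lem:sos}(a) for $k\in N$ and trivially for $k=0$. Lemma~\ref{lem:soft}(c) now gives $X^A_j(t)\le X^A_j(s)$. With Lemma~\ref{lem:extra} we obtain
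\begin{equation}
\label{eq:direct}
a_j(t)\le(1+7\delta)\,X_j(s),
\end{equation}
which also holds if $a_j(t)=0$.\medskip

\noindent{\bf The virtual share. } Let $p$ and $Z$ be the probabilities and their normalizing sum in the computation of $X(s)$. Let $p'$ and $Z'$ be those in the computation of $X^A(t)$. Define
\[
T_j=\sum_{k\in C(s)\cup\{0\}}p_k\,\Delta_{jk}(s).
\]
For $k\in C(s)\cup\{0\}$ we have $v_k(t)\ge v_k(s)-\Delta_{jk}(s)$, and so $e^{\beta v_k(t)}\ge Zp_k(1-\beta\Delta_{jk}(s))$. Summing gives $Z'\ge Z(1-\beta T_j)$. On the other hand, scores at $t$ are at most those at $s$, so Lemma~\ref{lem:extra} at $s$ gives $Z'\le Z/(1-3\delta)$. The first bound implies $p'_0(1-\beta T_j)\le p_0$. Together they yield
\[
p'_0\le p_0+\beta T_j,\qquad p'_k\ge p_k\big(1-3\delta-\beta\Delta_{jk}(s)\big)\quad\text{for }k\in C(s).
\]
Next, $\sigma(t)\ge\sigma(s)-\Delta_{j0}(s)$ and $\sigma(t^{-k})\le\sigma(s^{-k})$. Hence $D_{k0}(t)\ge D_{k0}(s)-\Delta_{j0}(s)$ for every $k\in N$. Keeping only the terms in $C(s)$, we get
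\[
\sum_{k\in A}p'_kD_{k0}(t)\ \ge\ \sum_{k\in C(s)}p_kD_{k0}(s)-d\,(3\delta+\beta T_j)-\Delta_{j0}(s).
\]
Now $X^A_0(t)=p'_0\cdot\big(1-2\beta\sum_{k\in A}p'_kD_{k0}(t)\big)$, and $X_0(s)$ has the same form. All factors lie in $[0,1]$, and $2\beta d=\frac13$. Therefore
\[
X^A_0(t)\le X_0(s)+\beta T_j+\tfrac13(3\delta+\beta T_j)+2\beta\Delta_{j0}(s).
\]
By Lemma~\ref{lem:extra} at $t$,
\begin{equation}
\label{eq:virtual}
X_0(t)\le(1+7\delta)\big(X_0(s)+\delta+r_j\big),\qquad\text{where } r_j=2\beta\big(T_j+\Delta_{j0}(s)\big).
\end{equation}

\noindent{\bf Summing over the bidders. } The probabilities $p$ do not depend on $j$. So Lemmas~\ref{lem:sos}(b) and~\ref{lem:crowd} give $\sum_jT_j\le1$, and then $\sum_jr_j\le4\beta=\frac1{3\delta}$. Also $c_j(t^j)\le c_j(s)+\delta^2\Delta_{j0}(s)$, which gives $\sum_{j\in J}c_j(t^j)\le1+\delta^2$. Using~\eqref{eq:virtual} and $c_j(t^j)\le\delta^2$,
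\[
\sum_{j\in J}b_j(t^j)\le(1+7\delta)\Big[(X_0(s)+\delta)(1+\delta^2)+\frac{\delta^2}{3\delta}\Big]\le(1+7\delta)\big(X_0(s)+2\delta\big).
\]
Adding~\eqref{eq:direct} for all $j\in J$, the total is at most $(1+7\delta)(1+2\delta)\le1+10\delta$.
\end{proof}

\subsection{The auction and its guarantee}

\begin{theorem}
\label{thm:main}
Let $\delta\in(0,\frac12]$ and $q\in\{0,1\}$. For any number of bidders with SOS valuations, there is a truthful and individually rational auction whose welfare is at least
\[
\frac{1-3000\,\delta\ln(1/\delta)}{q+1}\cdot\opt(s)
\]
at every profile $s$ with at most $q$ bidders who are $\delta$-influential.
\end{theorem}
\begin{proof}
We may assume $3000\,\delta\ell<1$, since the claim is otherwise trivial. This implies $\delta\le\frac1{100}$.\medskip

\noindent{\bf Defining the auction. } For $\Lambda>0$, let $x^\Lambda$ be the rule~\eqref{eq:x} for the valuations $v/\Lambda$. It is defined at profiles with $\opt\le\Lambda$. Let $m=\lceil1/\delta\rceil$. For a \emph{shift} $\omega\in\{0,\dots,m-1\}$ and a number $V>0$, the \emph{scale} $\Lambda_\omega(V)$ is the unique $\Lambda\in\{2^{z+\omega/m}:z\in\mathbb Z\}$ with $\Lambda/4<V\le\Lambda/2$. Put
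\[
z^\omega(t)=
\begin{cases}
x^{\Lambda_\omega(\opt(t))}(t)&\text{if }\opt(t)>0\text{ and }|I(t)|\le q,\\
0&\text{otherwise,}
\end{cases}
\qquad\quad
\bar z^\omega_j(s)=\max_{t\preceq_js}z^\omega_j(t).
\]
The auction allocates to $j$ with probability
\[
y_j(s)=\frac1{(q+1)(1+2400\,\delta\ell)}\cdot\frac1m\sum_\omega\bar z^\omega_j(s).
\]
This rule is monotone by construction, so Lemma~\ref{lem:truthful} supplies the payments.\medskip

\noindent{\bf Welfare. } Suppose $|I(s)|\le q$ and $\opt(s)>0$. Every scale used at $s$ is less than $4\,\opt(s)$. By Lemma~\ref{lem:welfare}, each $z^\omega(s)$ has welfare at least $(1-452\,\delta\ell)\opt(s)$. Since $\bar z^\omega\ge z^\omega$, the stated bound follows.\medskip

\noindent{\bf Feasibility: the influential bidders. } It remains to prove $\sum_jy_j(s)\le1$ at an arbitrary profile $s$. We may assume $V=\opt(s)>0$. Each $\bar z^\omega_j(s)$ is at most $1$. If $t\preceq_js$, then Lemma~\ref{lem:sos}(a) and $\opt(t)\le V$ give $I(s)\setminus\{j\}\subseteq I(t)$. Hence $\bar z^\omega_j(s)>0$ implies $|I(s)\setminus\{j\}|\le q$.

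If $|I(s)|>q+1$, then no bidder receives anything. If $|I(s)|=q+1$, then only members of $I(s)$ do, so $\sum_j\bar z^\omega_j(s)\le q+1$ and we are done. In the remaining case the members of $I(s)$ contribute at most $q$. Let $J=N\setminus I(s)$ and $S_\omega=\sum_{j\in J}\bar z^\omega_j(s)$. It suffices to show that the average of $S_\omega$ is at most $1+2400\,\delta\ell$.\medskip

\noindent{\bf Feasibility: the other bidders. } Fix $\omega$ and let $\Lambda=\Lambda_\omega(V)$. Choose profiles $t^j\preceq_js$ attaining $\bar z^\omega_j(s)$, and let $i$ be a bidder of highest value at $s$. For $j\in J\setminus\{i\}$,
\begin{equation}
\label{eq:scale}
(1-\delta)V\le v_i(t^j)\le\opt(t^j)\le V,
\end{equation}
so the scale at $t^j$ is $\Lambda$ or $\Lambda/2$. Both scales are at least $V$. After dividing the valuations by either of them, the optimal welfare at $s$ is at most $1$ and all members of $J$ are quiet. Applying Lemma~\ref{lem:load} once for each scale, and counting $i$ separately, we always have $S_\omega\le2(1+10\delta)+1\le4$.

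Let $w=8H+\delta$, and note that $w\le385\,\delta\ell<\frac12$. Call $\omega$ \emph{good} if all numbers in $[(1-w)V,V]$ have scale $\Lambda$. The fraction of shifts that are not good is at most $\log_2\frac1{1-w}+\frac1m\le2w+\delta$. For a good shift, \eqref{eq:scale} shows that $t^j$ has scale $\Lambda$ for every $j\in J\setminus\{i\}$. There are three cases.
\begin{itemize}
\item If $i\notin J$, then Lemma~\ref{lem:load} gives $S_\omega\le1+10\delta$.
\item If $i\in J$ and some $k\ne i$ has $v_k(s)\ge(1-8H)V$, then $\opt(t^i)\ge v_k(s)-\delta V\ge(1-w)V$. So $t^i$ also has scale $\Lambda$, and again $S_\omega\le1+10\delta$.
\item Otherwise $i\in J$, and her value exceeds all others by more than $8HV>2H\Lambda$. By Lemma~\ref{lem:welfare}, $x^\Lambda_i(s)\ge1-2\delta$. Apply Lemma~\ref{lem:load} with $s$ in place of $t^i$. It shows that the members of $J\setminus\{i\}$ contribute at most $12\delta$. So $S_\omega\le1+12\delta$.
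\end{itemize}
The average of $S_\omega$ is therefore at most $1+12\delta+3(2w+\delta)\le1+2400\,\delta\ell$.
\end{proof}

The allocation and payments can be computed with a number of value queries and real arithmetic operations (including exponentials and logarithms) that is polynomial in $n$, $1/\delta$ and the number of signal levels.

\subsection{A nearly tight example}
The following is the two-bidder example of~\cite{EFFGK19}, with a constant added to both values.

\begin{theorem}
\label{thm:example}
Even for two bidders with binary signals and additive valuations, no truthful auction guarantees a fraction above $1-\frac\delta2$ of the optimal welfare at profiles with no $\delta$-influential bidder. None guarantees a fraction above $\frac12$ at profiles with at most one.
\end{theorem}
\begin{proof}
For $0<\epsilon<\rho\le1$ and $s\in\{0,1\}^2$, let
\[
v_1(s)=1-\rho+\rho s_2+\epsilon s_1,\qquad v_2(s)=1-\rho+\rho s_1+\epsilon s_2.
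\]
By symmetry we may assume $y_1(1,1)\le\frac12$. Lemma~\ref{lem:truthful} then gives $y_1(0,1)\le\frac12$. At $(0,1)$ the values are $1$ and $1-\rho+\epsilon$, so the welfare is at most $1-\frac{\rho-\epsilon}2$. At this profile $\Delta_{21}=\rho$ and $\Delta_{12}=0$. Take $\rho=\delta$ for the first claim and $\rho=1$ for the second, and let $\epsilon\to0$.
\end{proof}

\section{An impossibility result without submodularity}

\subsection{Intuition}
Split the bidders into $m$ teams, and give a team a small bonus if every other team has a high sum of signals. Suppose exactly one team is low, so that it alone has the bonus. Any of its members can raise her signal and make all teams high, and she must keep her winning probability when she does. If the resulting profile does not reveal who moved, then all $m$ teams have equal claims on it. The team with the bonus can then win with probability only about $1/m$.

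To turn a small loss into a large one, we place this construction at every node of a tree whose leaves are the bidders. Two bidders are on different teams only at their lowest common ancestor, so influences stay small. The best bidder collects a bonus at every level, while the winner of the auction collects almost none. Using a different step size at each level keeps the levels from interfering.

\subsection{Proving the bound}

\begin{theorem}
\label{thm:impossible}
For all $\delta,\gamma>0$ there are monotone valuations for which every truthful auction has welfare at most $\gamma\cdot\opt(s)$ at some profile $s$ with no $\delta$-influential bidder. There are also subadditive valuations for which the same holds with $\frac12+\gamma$ in place of $\gamma$.
\end{theorem}
\begin{proof}
Let $L=\lceil1/\delta\rceil$, and let $\epsilon\in(0,1)$ be small.\medskip

\noindent{\bf The tree. } Take a rooted tree of depth $L$ in which each node of depth $i<L$ has $m_i$ children, where
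\[
m_i=\lceil2/\epsilon\rceil\cdot\prod_{i'<i}m_{i'}.
\]
Its $n$ leaves are the bidders. For a leaf $j$ below an internal node $\nu$, let $c(\nu,j)$ be the child of $\nu$ whose subtree contains $j$. For each node $c$ fix a leaf $\lambda(c)$ in its subtree. An internal node $\nu$ of depth $i$ has step size $W_\nu=(8n^2)^i$.\medskip

\noindent{\bf A random profile. } For each internal node $\nu$, choose a child $\kappa_\nu$ uniformly. For each leaf $j$ below $\nu$, choose $\xi_{\nu j}$ uniformly from $\{0,\dots,n-1\}$. All choices are independent. With $e_j$ denoting unit vectors, let
\[
s=B\cdot\one+\sum_\nu W_\nu\Big(-e_{\lambda(\kappa_\nu)}+\sum_{j\text{ below }\nu}\xi_{\nu j}\,\big(e_j-e_{\lambda(c(\nu,j))}\big)\Big).
\]
Each signal space is $\{0,\dots,2B\}$, where $B$ is an integer large enough that all profiles in this proof are in range.

Let $c$ be a child of $\nu$, and let $\Sigma_c(s)$ be the sum of the signals in the subtree of $c$. The terms of $s$ contribute to $\Sigma_c(s)$ as follows.
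\begin{itemize}
\item The vector $B\cdot\one$ and the internal nodes in the subtree of $c$ contribute a constant, which we call $K_c$.
\item The node $\nu$ contributes $-W_\nu$ if $\kappa_\nu=c$, and $0$ otherwise.
\item A proper ancestor $\mu$ of $\nu$ contributes at most $n^2W_\mu$ in absolute value. These bounds sum to less than $W_\nu/4$.
\item All other nodes contribute $0$.
\end{itemize}
Call $c$ \emph{high} at a profile $t$ if $\Sigma_c(t)\ge K_c-W_\nu/2$. Then $c$ is high at $s$ exactly when $c\ne\kappa_\nu$.\medskip

\noindent{\bf The valuations. } For any profile $t$, let $f_j(t)$ be the fraction of the $L$ proper ancestors $\nu$ of $j$ for which all children other than $c(\nu,j)$ are high. Define
\[
v_j(t)=(1-\epsilon)f_j(t)+\epsilon\,\frac{t_j}{2B}\ \in[0,1].
\]
This is nondecreasing in all signals and strictly increasing in $t_j$. The signal of $k\ne j$ affects only the term of $f_j$ for the lowest common ancestor of $j$ and $k$. So $\Delta_{kj}(t)\le(1-\epsilon)\delta$ at every profile.

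At the random profile, $f_j(s)$ is the fraction of proper ancestors $\nu$ with $\kappa_\nu=c(\nu,j)$. The leaf reached by following the chosen children from the root has $f_j(s)=1$. Hence $\opt(s)\ge1-\epsilon$, and no bidder is $\delta$-influential at $s$.\medskip

\noindent{\bf Bounding the welfare. } Let $y$ be the allocation rule of a truthful auction. It is monotone by Lemma~\ref{lem:truthful}. Fix a node $\nu$ of depth $i<L$, and let $s^\nu=s+W_\nu e_{\lambda(\kappa_\nu)}$. This profile is independent of $\kappa_\nu$.

Fix a leaf $j$ below $\nu$, and condition on $\kappa_\nu=c(\nu,j)$. Then $s+W_\nu e_j$ equals the profile $s^\nu$ with $\xi_{\nu j}$ replaced by $\xi_{\nu j}+1$. This replacement changes the distribution by at most $1/n$ in total variation. By monotonicity,
\[
\E\big[y_j(s)\cdot\one[\kappa_\nu=c(\nu,j)]\big]\le\frac1{m_i}\Big(\E\big[y_j(s^\nu)\big]+\frac1n\Big).
\]
By feasibility at $s^\nu$, the right sides sum to at most $2/m_i$ over the leaves below $\nu$. There are $\prod_{i'<i}m_{i'}$ nodes of depth $i$, so together they contribute at most $\epsilon$. Averaging over the $L$ depths gives $\E\big[\sum_jy_j(s)f_j(s)\big]\le\epsilon$.

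Thus at some realization of $s$ the welfare is at most $2\epsilon$, while $\opt(s)\ge1-\epsilon$. This proves the first claim when $\epsilon$ is small enough.\medskip

\noindent{\bf Subadditive valuations. } The valuations $1+v_j$ take values in $[1,2]$, so they are subadditive. They have the same influences, and every truthful auction for them is again monotone. The same calculation gives a profile with no $\delta$-influential bidder at which the welfare is at most $1+2\epsilon$ and the optimal welfare is at least $2-\epsilon$. This proves the second claim.
\end{proof}

\begin{thebibliography}{EFGMM23}

\bibitem[AT21]{AT21}
Ameer Amer and Inbal Talgam-Cohen.
\newblock Auctions with interdependence and {SOS}: Improved approximation.
\newblock In {\em Symposium on Algorithmic Game Theory (SAGT)}, 2021. arXiv:2107.08806.

\bibitem[BNV14]{BNV14}
Nicolas Bousquet, Sergey Norin, and Adrian Vetta.
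\newblock A near-optimal mechanism for impartial selection.
\newblock In {\em Web and Internet Economics (WINE)}, 2014. arXiv:1407.8535.

\bibitem[DM00]{DM00}
Partha Dasgupta and Eric Maskin.
\newblock Efficient auctions.
\newblock {\em Quarterly Journal of Economics}, 115(2):341--388, 2000.

\bibitem[EFFG18]{EFFG18}
Alon Eden, Michal Feldman, Amos Fiat, and Kira Goldner.
\newblock Interdependent values without single-crossing.
\newblock In {\em ACM Conference on Economics and Computation (EC)}, 2018.

\bibitem[EFFGK19]{EFFGK19}
Alon Eden, Michal Feldman, Amos Fiat, Kira Goldner, and Anna~R. Karlin.
\newblock Combinatorial auctions with interdependent valuations: {SOS} to the rescue.
\newblock In {\em ACM Conference on Economics and Computation (EC)}, 2019. arXiv:1903.08384.

\bibitem[EFGMM23]{EFGMM23}
Alon Eden, Michal Feldman, Kira Goldner, Simon Mauras, and Divyarthi Mohan.
\newblock Constant approximation for private interdependent valuations.
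\newblock In {\em IEEE Symposium on Foundations of Computer Science (FOCS)}, 2023. arXiv:2310.00958.

\bibitem[Fel26]{Fel26}
Michal Feldman.
\newblock (Almost) tight welfare guarantees for auctions with interdependent values.
\newblock arXiv:2612.01633, 2026. Also titled {\em When your signal matters to a rival: Truthful auctions with interdependent values}.

\bibitem[LSZ22]{LSZ22}
Pinyan Lu, Enze Sun, and Chenghan Zhou.
\newblock Better approximation for interdependent {SOS} valuations.
\newblock In {\em Web and Internet Economics (WINE)}, 2022. arXiv:2210.06507.

\bibitem[MP04]{MP04}
Richard McLean and Andrew Postlewaite.
\newblock Informational size and efficient auctions.
\newblock {\em Review of Economic Studies}, 71(3):809--827, 2004.

\bibitem[MT07]{MT07}
Frank McSherry and Kunal Talwar.
\newblock Mechanism design via differential privacy.
\newblock In {\em IEEE Symposium on Foundations of Computer Science (FOCS)}, 2007.

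\bibitem[MW82]{MW82}
Paul~R. Milgrom and Robert~J. Weber.
\newblock A theory of auctions and competitive bidding.
\newblock {\em Econometrica}, 50(5):1089--1122, 1982.

\bibitem[RT16]{RT16}
Tim Roughgarden and Inbal Talgam-Cohen.
\newblock Optimal and robust mechanism design with interdependent values.
\newblock {\em ACM Transactions on Economics and Computation}, 4(3), 2016.

\end{thebibliography}

\end{document}
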